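\documentclass[12pt]{amsart}

\begin{document}
\title{A short proof of the structure theorem for matroids with two regular elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} An element $e$ of a non-regular matroid $M$ is regular when $M\backslash e$ and $M/e$ are regular matroids. Kingan and Lemos proved that, with four small exceptions, a 3-connected non-regular matroid with two regular elements is built by 3-sums from one or two regular matroids and a copy of $F_7$ or $S_8$, possibly with one element doubled. We give a short proof that uses neither induction nor a list of unavoidable minors. Contracting both regular elements, in the two possible orders, gives two ternary representations of the same matroid. They differ by a change of signs, and this change of signs displays the decomposition.
\end{abstract}

\bigskip

\section{Introduction}

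We refer to Oxley [8] for notation and standard facts. For a matroid $M$ on $E$ and $X\subseteq E$, let $\lambda(X)=r(X)+r(E-X)-r(M)$. The matroid is {\it $3$-connected} if $\lambda(X)\ge \min\{|X|,|E-X|,2\}$ for every $X$. With four or more elements, such a matroid is simple and cosimple. We write $\langle X\rangle$ for the linear span of a set of vectors. When $M$ is given by vectors, $\lambda(X)$ is the dimension of $\langle X\rangle\cap\langle E-X\rangle$.

The {\it cycles} of a binary matroid are the sets whose vectors add to zero. Suppose the ground sets of two binary matroids $M_1$ and $M_2$ meet in a common triangle $T$. Following Seymour [9], $M_1\triangle M_2$ is the binary matroid on $E(M_1)\triangle E(M_2)$ whose cycles are the sets $C_1\triangle C_2$ that avoid $T$, with $C_i$ a cycle of $M_i$. It is a {\it $3$-sum} along $T$ if each $M_i$ has at least seven elements. (Seymour also asks that $T$ be coindependent in each $M_i$. Our proof is valid with either convention.) We say that $M_i$ is {\it $3$-connected up to $T$} if it becomes 3-connected when the elements outside $T$ that are parallel to members of $T$ are deleted.

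A {\it regular element} of a non-regular matroid $M$ is an element $e$ for which $M\backslash e$ and $M/e$ are regular. Seymour asked for a description of the 3-connected non-regular matroids that have such an element [8, 14.8.8]. Kingan and Lemos [6] described those that have two. Their answer involves the following binary matroids.
\[
F_7=\left[
\begin{array}{c|cccc}
&0&1&1&1 \\
I_3&1&0&1&1 \\
&1&1&0&1
\end{array}
\right]
\qquad
S_8=\left[
\begin{array}{c|cccc}
&0&1&1&1 \\
I_4&1&0&1&1 \\
&1&1&0&1 \\
&1&1&1&1
\end{array}
\right]
\]
The matroid $S_8$ has three triangles, and all of them contain the last column. Doubling this column, that is, adding an element parallel to it, gives $S_8^p$. Doubling any element of $F_7$ gives $F_7^p$. Our purpose is to give a short proof of the main result of [6].
\bigskip

\noindent {\bf Theorem 1.1.} {\it Let $M$ be a $3$-connected non-regular matroid. Then $M$ has two or more regular elements if and only if one of the following holds:
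\begin{enumerate}
\item[(i)] $M$ is isomorphic to $U_{2,4}$, $F_7$, $F_7^*$ or $S_8$;
\item[(ii)] $M$ is a $3$-sum, along a triangle $T$, of $F_7$ or $S_8$ and a regular matroid that is $3$-connected up to $T$;
\item[(iii)] $M$ is obtained from $F_7^p$ or $S_8^p$ by $3$-sums along two disjoint triangles $T_1$ and $T_2$, the matroid attached along $T_i$ being regular and $3$-connected up to $T_i$.
\end{enumerate}}
\bigskip

The proof in [6], which is the only earlier one we know, is inductive. It rests on Zhou's theorem [12] that every internally 4-connected non-regular binary matroid other than $F_7$ and $F_7^*$ has one of five specific minors, and on finding the regular elements of these five matroids. It also needs a theorem of Oxley [7] for the non-binary case, Bixby's lemma, and eight lemmas on 3-separations, fans and the number of regular elements. We use none of these. Our argument also shows that $S_8^p$ can be omitted from (iii).

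We quote three classical theorems. The first is due to Tutte [10, 11].
\bigskip

\noindent {\bf Theorem 1.2.} {\it For a binary matroid $N$, the following are equivalent: $N$ is regular; $N$ is representable over $GF(3)$; $N$ has no minor isomorphic to $F_7$ or $F_7^*$.} $\qed$
\bigskip

\noindent The second is the unique representability theorem of Brylawski and Lucas [2].
\bigskip

\noindent {\bf Theorem 1.3.} {\it If two matrices over a field $K$ represent the same binary matroid, with the same column labels, then the columns of one can be multiplied by non-zero scalars so that the two matrices have the same row space.} $\qed$
\bigskip

\noindent The third comes from Brylawski's work on generalized parallel connections [1]; see also [9].
\bigskip

\noindent {\bf Theorem 1.4.} {\it If $M_1$ and $M_2$ are regular matroids whose ground sets meet in a common triangle, then $M_1\triangle M_2$ is regular.} $\qed$
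\bigskip

\noindent This is often stated only for 3-sums. To obtain the form above, add two parallel copies of each element of the triangle to each $M_i$, take the 3-sum, and delete the copies.

Matching representations of $M\backslash e$ and $M\backslash f$ along $M\backslash e\backslash f$ is a familiar device in excluded-minor proofs. We take it from Gerards' proof of Tutte's theorem [4], from Kahn and Seymour [5], and from Geelen, Gerards and Kapoor [3]. Here we carry the matching around the whole cycle of minors $M\backslash f$, $M/e$, $M/f$, $M\backslash e$, and read the decomposition from its failure to close up.

Section 2 sets up this matching and disposes of non-binary matroids. Section 3 extracts the separation in the binary case and shows that its two sides are regular. Section 4 assembles the 3-sums and proves Theorem 1.1.

\section{Assembling a representation from four minors}

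Let $K$ be a field and $S$ a finite set. For a subspace $U$ of $K^S$ and $X\subseteq S$, let $U|X=\{u|X: u\in U\}$. We say that $U$ {\it represents} a matroid $N$ on $S$ if it is the row space of a matrix representing $N$. Equivalently, $r_N(X)=\dim U|X$ for all $X$. In that case, for disjoint sets $X$ and $Y$,
\begin{equation}\label{minor}
\{u|X: u\in U,\ u|Y=0\}\ \hbox{ represents }\ (N/Y)|X.
\end{equation}
\medskip

\noindent {\bf Lemma 2.1.} {\it Let $x$ be an element of a regular matroid $N$. If $U$ represents $N\backslash x$ over $K$, then some subspace of $U$ represents $N/x$.}
\bigskip

\noindent {\bf Proof.} Let $U'$ represent $N$ over $K$. By Theorem 1.3 we can scale coordinates so that $U'|(E(N)-x)=U$. Now apply \eqref{minor} to $U'$ with $Y=\{x\}$. $\qed$
\bigskip

Let $\{e,f\}$ be an independent and coindependent pair in a matroid $N$. Suppose that $V$, $V_e$, $V_f$ and $W$ represent, over $K$, the matroids $N\backslash e\backslash f$, $N/e\backslash f$, $N/f\backslash e$ and $N/e/f$, respectively. Their dimensions are $r(N)$, $r(N)-1$, $r(N)-1$ and $r(N)-2$. For $X\subseteq E(N)-\{e,f\}$ we have
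\begin{equation}\label{ranks}
\begin{aligned}
r_N(X)&=\dim V|X, & r_N(X\cup e)&=1+\dim V_e|X,\\
r_N(X\cup f)&=1+\dim V_f|X,\quad & r_N(X\cup\{e,f\})&=2+\dim W|X.
\end{aligned}
\end{equation}
We call $(V,V_e,V_f,W)$ a {\it square} for $N$ if, in addition, $W\subseteq V_e\subseteq V$ and $W\subseteq V_f\subseteq V$.
\bigskip

\noindent {\bf Lemma 2.2.} {\it Let $(V,V_e,V_f,W)$ be a square for $N$ over $K$. If $V_e\ne V_f$, then $N$ is representable over $K$. Moreover, $V_e\ne V_f$ whenever $N$ is binary.}
\bigskip

\noindent {\bf Proof.} Suppose $V_e\ne V_f$. Comparing dimensions gives $W=V_e\cap V_f$. Choose linear functionals on $V$ with kernels $V_e$ and $V_f$, and append their values to the vectors of $V$ as coordinates $e$ and $f$. The resulting space represents a matroid $N'$ in which $\{e,f\}$ is independent and coindependent. By \eqref{minor}, the given quadruple is a square for $N'$. Hence $N'=N$ by \eqref{ranks}.

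Now let $N$ be binary. As $\{e,f\}$ is coindependent, $N$ has a circuit $C\cup e$ with $e,f\notin C$. Then $C$ is a circuit of $N/e\backslash f$. In a binary representation of $N$ the vectors of $C$ add to $e$, which is non-zero modulo $f$. So $C$ is not a circuit of $N/f\backslash e$, and $V_e\ne V_f$. $\qed$
\bigskip

From here to the end of Section 3, $M$ is a 3-connected non-regular matroid on $E$ with distinct regular elements $e$ and $f$, and $G=E-\{e,f\}$. Since $|E|\ge 4$, the pair $\{e,f\}$ is independent and coindependent.

Given a field $K$, let $V$ represent $M\backslash e\backslash f$ over $K$. Apply Lemma 2.1 first to $M\backslash f$ and then to $M/e$. Starting again from $V$, apply it to $M\backslash e$ and then to $M/f$. This gives two chains
\begin{equation}\label{chains}
V\supseteq V_e\supseteq W \qquad\hbox{and}\qquad V\supseteq V_f\supseteq W',
\end{equation}
where $V_e$ represents $M/e\backslash f$, $V_f$ represents $M/f\backslash e$, and both $W$ and $W'$ represent $M/e/f$.

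The next lemma is a special case of Oxley's result [7, 3.9]. With two regular elements available, it follows from \eqref{chains} over $GF(2)$.
\bigskip

\noindent {\bf Lemma 2.3.} {\it If $M$ is not binary, then $M\cong U_{2,4}$.}
\bigskip

\noindent {\bf Proof.} Take $K=GF(2)$. Theorem 1.3 gives $W=W'$, so we have a square, and Lemma 2.2 forces $V_e=V_f$. By \eqref{ranks}, a subset of $G$ that spans $e$ also spans $f$.

Choose functionals $\alpha,\beta$ on $V$ with $W=\ker\alpha\cap\ker\beta$ and $V_e=\ker(\alpha+\beta)$. Regard each element of $G$ as the corresponding coordinate functional on $V$. For $X\subseteq G$, the equations \eqref{ranks} become
\[
r(X)=\dim\langle X\rangle,\quad r(X\cup e)=\dim\langle X,\alpha+\beta\rangle,\quad r(X\cup\{e,f\})=\dim\langle X,\alpha,\beta\rangle .
\]
Thus, if $\langle X\rangle$ contains $\alpha+\beta$, then it contains $\alpha$. It follows that no circuit of the binary matroid on $G\cup\{\alpha,\beta\}$ contains both $\alpha$ and $\beta$. These two elements therefore lie in different components, so $G$ is a disjoint union $A\cup B$ with $\langle A,\alpha\rangle\cap\langle B,\beta\rangle=\{0\}$. Then
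\[
r(A)+r(B\cup\{e,f\})\le \dim\langle A,\alpha\rangle+\dim\langle B,\beta\rangle+1\le r(M)+1 .
\]
So $\lambda(A)\le 1$, and 3-connectivity gives $|A|\le 1$. Similarly $|B|\le 1$. Hence $M$ is a non-binary matroid with at most four elements. $\qed$

\section{The separation determined by two regular elements}

In this section $M$ is binary. We identify its elements with vectors spanning $GF(2)^{r(M)}$, and $\langle X\rangle$ always refers to these vectors. The chains \eqref{chains}, however, are now taken over $GF(3)$. By Theorem 1.2 and Lemma 2.2, $M$ has no square over $GF(3)$.

By Theorem 1.3, $G$ is a disjoint union $A\cup B$ such that $W'=\sigma W$, where $\sigma$ changes the sign of the coordinates in $B$. The map $-\sigma$ changes the sign of the coordinates in $A$ and has the same effect on subspaces, so $A$ and $B$ play symmetric roles. The following lemma is the main step of the proof.
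\bigskip

\noindent {\bf Lemma 3.1.} {\it We have $\langle A\rangle\cap\langle B\rangle=\{0,e+f\}$, and neither $e$ nor $f$ belongs to $\langle A\rangle$ or to $\langle B\rangle$.}
\bigskip

\noindent {\bf Proof.} First note that
\begin{equation}\label{three}
W\not\subseteq V_f,\qquad \sigma W\not\subseteq V_e,\qquad \sigma V\ne V.
\end{equation}
Otherwise $(V,V_e,V_f,W)$, $(V,V_e,V_f,\sigma W)$ or $(V,V_e,\sigma V_f,W)$, respectively, would be a square for $M$.

Let $H=W+\sigma W$. Considering $w+\sigma w$ and $w-\sigma w$ for $w\in W$, we see that $H=(W|A)\oplus(W|B)$. We have $W\subseteq H\subseteq V$. Both inclusions are proper by \eqref{three}, since $\sigma W\subseteq V_f$ and $\sigma H=H$. So $\dim H=r(M)-1$, and $V$ is spanned by $H$ and one more vector $v$.

Let $X$ be $A$ or $B$. If $v|X\in W|X$, then by subtracting a vector of $H$ we may assume that $v|X=0$. Then $\sigma v=\pm v$ and $\sigma V=V$, contrary to \eqref{three}. Therefore
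\begin{equation}\label{plusone}
\dim V|X=\dim W|X+1 .
\end{equation}
Adding these equations for $X=A$ and $X=B$ gives $r(A)+r(B)=\dim H+2=r(M)+1$. As $G$ spans $M$, the space $\langle A\rangle\cap\langle B\rangle$ has dimension one. Also, by \eqref{ranks} and \eqref{plusone}, $r(X\cup\{e,f\})=r(X)+1$. So $\langle X\rangle$ contains one of $e$, $f$ and $e+f$.

It remains to exclude $e$ and $f$. By \eqref{three}, $V=V_e+\sigma W$. Since $(\sigma W)|X=W|X\subseteq V_e|X$, we get $V|X=V_e|X$. By \eqref{ranks}, this says that $e\notin\langle X\rangle$. In the same way, $V=V_f+W$ gives $f\notin\langle X\rangle$. $\qed$
\bigskip

Put $t=e+f$, and write $e=a+b$ with $a\in\langle A\rangle$ and $b\in\langle B\rangle$. By Lemma 3.1, $a\notin\langle B\rangle$ and $b\notin\langle A\rangle$. Hence $a$, $b$ and $t$ are linearly independent. Introduce two disjoint triangles of new elements: $T_A$ with vectors $t,a,a+t$, and $T_B$ with vectors $t,b,b+t$. For a set $X$ of old and new elements, let $M[X]$ be the binary matroid of their vectors. Define
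\[
M_A=M[A\cup T_A]\qquad\hbox{and}\qquad M_B=M[B\cup T_B].
\]
These will be the regular summands.
\bigskip

\noindent {\bf Lemma 3.2.} {\it The matroids $M_A$ and $M_B$ are regular.}
\bigskip

\noindent {\bf Proof.} By symmetry it suffices to treat $M_A$. Choose a basis $Y\cup z$ of $B$ with $t\notin\langle Y\rangle$, and let $N=(M/Y)|(A\cup\{z,e,f\})$. We have $\langle A\rangle\cap\langle Y\rangle=\{0\}$. Modulo $\langle Y\rangle$, the vector $z$ equals $t$ and $b$ equals $0$ or $t$, so $\{e,f\}$ equals $\{a,a+t\}$. Thus $N\cong M_A$, with $\{z,e,f\}$ in the role of $T_A$. In particular, $\{e,f\}$ is independent and coindependent in $N$.

For a subspace $U$ of $GF(3)^G$, put $U^\circ=\{u|(A\cup z): u\in U,\ u|Y=0\}$. This operation preserves inclusions. By \eqref{minor}, it turns the chains \eqref{chains} for $M$ into such chains for $N$. Since $z$ is a loop of $N/e/f$, every vector of $W^\circ$ vanishes at $z$. But $z$ is the only remaining coordinate whose sign $\sigma$ changes, so $(\sigma W)^\circ=W^\circ$. Hence $(V^\circ,V_e^\circ,V_f^\circ,W^\circ)$ is a square for $N$ over $GF(3)$. By Lemma 2.2 and Theorem 1.2, $N$ is regular. $\qed$
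\bigskip

The connectivity of the summands is a routine matter; compare Seymour [9, 4.3].
\bigskip

\noindent {\bf Lemma 3.3.} {\it The matroids $M_A$ and $M_B$ are $3$-connected up to $T_A$ and $T_B$, respectively.}
\bigskip

\noindent {\bf Proof.} Let $R$ be the simple matroid obtained from $M_A$ by deleting the elements of $A$ parallel to members of $T_A$. If $R$ is not 3-connected, then $E(R)$ has a partition $(X,Y)$ with $|X\cap T_A|\ge 2$ and $\lambda_R(Y)<\min\{|Y|,2\}$. Put $Z=Y\cap A$. As $X$ spans $T_A$, we have $E-Z\subseteq\langle X\rangle+\langle B\rangle$. By Lemma 3.1, this last space meets $\langle A\rangle$ in $\langle X\rangle$. Therefore
\[
\langle Z\rangle\cap\langle E-Z\rangle\subseteq\langle Y\rangle\cap\langle X\rangle .
\]
So $\lambda_M(Z)\le 1$, which gives $|Z|\le 1$ and $|Y|\le 2$. Since $M$ has no coloops, the displayed inclusion also gives $Z\subseteq\langle X\rangle$. Then $X$ spans $R$ and $\lambda_R(Y)=r_R(Y)=|Y|$, a contradiction. The argument for $M_B$ is the same. $\qed$

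\section{The main theorem}

We need one observation about sums, which is essentially the construction in [9, 2.9]. Let $X$, $Y$ and $T$ be disjoint sets labeled by binary vectors, with $T$ a triangle. If $\langle X\cup T\rangle\cap\langle Y\cup T\rangle=\langle T\rangle$, then
\begin{equation}\label{glue}
M[X\cup Y]=M[X\cup T]\triangle M[Y\cup T].
\end{equation}
Indeed, the two parts of a cycle of $M[X\cup Y]$ have the same sum. This sum lies in $\langle T\rangle$, so one subset of $T$ completes both parts to cycles. Conversely, every cycle of the right side has sum zero.
\bigskip

\noindent {\bf Proof of Theorem 1.1.} Suppose that $M$ has two regular elements $e$ and $f$. By Lemma 2.3 we may assume that $M$ is binary. We use the notation of Section 3, with $|A|\ge |B|$. Put
\[
N=M[T_A\cup\{e,f\}\cup B]\qquad\hbox{and}\qquad F=M[T_A\cup\{e,f\}\cup T_B].
\]
The vectors of $F$ are the seven non-zero vectors of $\langle a,b,t\rangle$, with $t$ occurring twice. So $F\cong F_7^p$. By Lemma 3.1, $\langle A\rangle\cap\langle B,a\rangle=\langle a,t\rangle$ and $\langle a,b,t\rangle\cap\langle B\rangle=\langle b,t\rangle$. Hence \eqref{glue} gives
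\[
M=N\triangle M_A\qquad\hbox{and}\qquad N=F\triangle M_B .
\]
In each of these four summands, the common triangle is spanned by the other elements and so is coindependent. If $|B|\ge 4$, then both sums are 3-sums, and (iii) holds by Lemmas 3.2 and 3.3.

Now let $|B|\le 3$. Since $B$ spans $b$ and $t$, its rank is 2 or 3.

First, suppose $r(B)=2$. As $M_A$ is regular and $M$ is not, Theorem 1.4 shows that $N$ is non-regular. It has rank three, so it contains all seven non-zero vectors of $\langle a,b,t\rangle$. Thus $B$ consists of $b$, $b+t$, and possibly $t$. If $t\in B$, move it to $A$. This changes neither $\langle A\rangle$ nor $\langle B\rangle$, and it only adds to $M_A$ an element parallel to a member of $T_A$. So $M=N\triangle M_A$ and the conclusions of Lemmas 3.2 and 3.3 for $M_A$ remain valid. We now have $|B|=2$ and $N\cong F_7$.

Second, suppose $r(B)=3$. Then $\langle E-B\rangle=\langle A,b\rangle$ is a hyperplane, and it meets $\langle B\rangle$ in $\langle b,t\rangle$. As $M$ is cosimple, all three elements of $B$ lie outside this hyperplane. Their pairwise sums are therefore $t$, $b$ and $b+t$. Write $B=\{p,q,s\}$ with $p+q=t$ and $p+s=b$. Then $\{a,f,p,s\}$ is a basis of $N$ with sum $t$, and the other elements of $N$ are $a+t$, $f+t$, $p+t$ and $t$. This is the matrix displayed for $S_8$, so $N\cong S_8$.

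In either case, if $|A|\ge 4$, then $M=N\triangle M_A$ is a 3-sum and (ii) holds. Assume that $|A|\le 3$. If $|E|\le 7$, then $M$ is $F_7$ or $F_7^*$ by Theorem 1.2. Otherwise $|A|=|B|=3$, and we are in the second case. Since $M^*$ is a simple binary matroid with eight elements, $r(M)\le 4$, and so $r(A)=r(M)-2\le 2$. Hence $A$ consists of $t$, $a$ and $a+t$, and $M\cong N\cong S_8$. This proves the ``only if'' part.

We turn to the ``if'' part. All elements of $U_{2,4}$, $F_7$ and $F_7^*$ are regular. In $S_8$, let $x$ be an element that lies in exactly one triangle. Then $S_8\backslash x$ has rank four and contains a triangle, while $S_8/x$ has a parallel pair. Neither is $F_7$ or $F_7^*$, so both are regular by Theorem 1.2. There are six such elements $x$, and this settles (i).

In (ii) and (iii), let $P$ be the copy of $F_7$, $S_8$, $F_7^p$ or $S_8^p$, and let $P_0$ be its simplification. Any two triangles of $P_0$ meet, so in (iii) the triangles $T_1$ and $T_2$ correspond to two triangles of $P_0$ through the doubled element. Thus in both cases $P_0$ has an element $t$ that lies on three triangles, one or two of which are the triangles used in the sums. Let $\{t,e,f\}$ be an unused one, and let $x\in\{e,f\}$. By the previous paragraph, $P_0\backslash x$ and $P_0/x$ are regular, and hence so are $P\backslash x$ and $P/x$.

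No triangle used in the sums spans $x$, so these triangles are still triangles of $P\backslash x$ and $P/x$. Comparing cycles shows that $M\backslash x$ and $M/x$ are obtained by the same sums as $M$, with $P$ replaced by $P\backslash x$ and $P/x$. In (iii), the sum along $T_1$ does not change the cycles contained in $T_2$, so $T_2$ is still a triangle when the second sum is made. By Theorem 1.4, $M\backslash x$ and $M/x$ are regular. Therefore $e$ and $f$ are regular elements of $M$. $\qed$
\bigskip

\noindent {\bf References}

\begin{enumerate}

\item T. Brylawski, Modular constructions for combinatorial geometries, {\it Trans. Amer. Math. Soc.} {\bf 203} (1975), 1--44.

\item T. Brylawski and D. Lucas, Uniquely representable combinatorial geometries, in {\it Teorie Combinatorie} (Rome, 1973), Accademia Nazionale dei Lincei, Rome (1976), 83--104.

\item J. F. Geelen, A. M. H. Gerards and A. Kapoor, The excluded minors for $GF(4)$-representable matroids, {\it J. Combin. Theory Ser. B} {\bf 79} (2000), 247--299.

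\item A. M. H. Gerards, A short proof of Tutte's characterization of totally unimodular matrices, {\it Linear Algebra Appl.} {\bf 114/115} (1989), 207--212.

\item J. Kahn and P. D. Seymour, On forbidden minors for $GF(3)$, {\it Proc. Amer. Math. Soc.} {\bf 102} (1988), 437--440.

\item S. R. Kingan and M. Lemos, Matroids with at least two regular elements, {\it European J. Combin.} {\bf 33} (2012), 1022--1029; arXiv:1103.2959.

\item J. G. Oxley, On nonbinary 3-connected matroids, {\it Trans. Amer. Math. Soc.} {\bf 300} (1987), 663--679.

\item J. G. Oxley, {\it Matroid Theory}, Oxford University Press, New York (1992).

\item P. D. Seymour, Decomposition of regular matroids, {\it J. Combin. Theory Ser. B} {\bf 28} (1980), 305--359.

\item W. T. Tutte, A homotopy theorem for matroids, I, II, {\it Trans. Amer. Math. Soc.} {\bf 88} (1958), 144--174.

\item W. T. Tutte, Lectures on matroids, {\it J. Res. Nat. Bur. Standards Sect. B} {\bf 69B} (1965), 1--47.

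\item X. Zhou, On internally 4-connected non-regular binary matroids, {\it J. Combin. Theory Ser. B} {\bf 91} (2004), 327--343.

\end{enumerate}

\end{document}
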